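# Néel and Charge-Density-Wave Order in Strongly Coupled Fermionic Mixtures with Arbitrary Mass Imbalance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the half-filled Hubbard model with unequal hopping amplitudes has Néel long-range order at large but finite repulsion $U$, from zero temperature up to a temperature of order $t^2/U$. In three and more dimensions this holds for every nonzero imbalance. On the square lattice it holds for hopping ratios up to $1/3$, and for any other ratio at which all translation-invariant ground states of the limiting spin model are ordered. The ordered state also carries a charge-density wave, whose sign and leading amplitude we determine. The proof combines a positivity property of the fermionic trace with a percolation argument.

---

Two fermionic species in an optical lattice generally tunnel at different rates. The imbalance singles out an axis in pseudospin space, so antiferromagnetic order needs to break only a discrete symmetry. Using dynamical mean-field theory, Sotnikov, Cocks, and Hofstetter [1] predicted that such mixtures order at positive temperature in two and three dimensions, and that a charge-density wave accompanies the order. Later mean-field [2] and quantum Monte Carlo [3] studies support this picture. Here we derive both types of order from the lattice Hamiltonian without approximation.

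Let $\Lambda$ be a $d$-dimensional cubic torus of even side. At $\mu=U/2$ the Hamiltonian is, up to a constant,

$$H=-\sum_{\langle xy\rangle}K_{xy}+\frac U2\sum_x(1-P_x),\qquad K_{xy}=t_Ak^A_{xy}+t_Bk^B_{xy}.\tag{1}$$

Here $k^A_{xy}=a_x^\dagger a_y+{\rm H.c.}$, $k^B_{xy}=b_x^\dagger b_y+{\rm H.c.}$, and $P_x$ projects on single occupancy. We take $t_A>t_B>0$ and put $t=(t_A+t_B)/2$. Averages refer to the Gibbs state on Fock space at temperature $T=1/\beta$, and $T=0$ means the limit at fixed $\Lambda$. The spin and charge order parameters are

$$M_s=\sum_x\sigma_x,\quad \sigma_x=(-1)^x(n_{xA}-n_{xB}),\qquad M_c=\sum_x(-1)^x(n_{xA}+n_{xB}-1).$$

We choose the energy unit so that $t_At_B/U=1$ and write $U=\varepsilon^{-2}$. At fixed hopping ratio, $\varepsilon$ is proportional to $t/U$. On singly occupied sites, a virtual hop and its return give

$$K_{xy}^2/U=2E_{xy}+\eta I_{xy}=\Delta(1+\sigma_x\sigma_y)+\sigma^1_x\sigma^1_y-\sigma^2_x\sigma^2_y ,\tag{2}$$

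where $\Delta=(t_A^2+t_B^2)/2t_At_B>1$ and $\eta=2(\Delta-1)$. The operator $I_{xy}=P_xP_y(1+\sigma_x\sigma_y)/2$ projects on the two Néel states of the bond. The operator $E_{xy}$ is twice the singlet projector, and we choose phases so that its four entries between these states equal one. The transverse Pauli matrices in this basis are $\sigma^{1,2}$. Minus the sum of (2) over bonds is the easy-axis XXZ Hamiltonian $H_{\rm eff}$. We need one property of it.

**(O)** There is $m>0$ such that, in every translation-invariant state on $\mathbb Z^d$ minimizing the energy density of $H_{\rm eff}$, the Fourier transform of $\langle\sigma_0\sigma_x\rangle$ has an atom of weight at least $m^2$ at $k=0$.

**Theorem.** *Fix $t_B/t_A\in(0,1)$. Suppose that $d\ge3$, or that $d=2$ and $t_B/t_A\le1/3$, or more generally that $d\ge2$ and (O) holds. There are positive constants $m_0,c_0,U_0,C$, depending only on $d$ and $t_B/t_A$, such that for $U/t\ge U_0$ and $0\le T\le c_0t^2/U$,*

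$$\liminf_{|\Lambda|\to\infty}\frac{\langle M_s^2\rangle}{|\Lambda|^2}\ge m_0^2,\tag{3}$$

$$\limsup_{|\Lambda|\to\infty}\frac{\langle|M_c+\kappa M_s|\rangle}{|\Lambda|}\le C\Big(\frac tU\Big)^3,\qquad \kappa=\frac{2d\,(t_A^2-t_B^2)}{U^2}.\tag{4}$$

Since $\kappa$ is of order $(t/U)^2$, the two bounds imply long-range charge order at large $U$. The sublattice occupied by the heavy species has the larger filling.

To our knowledge, order had been proved only at the two ends of the range of hopping ratios. Kennedy and Lieb treated $t_B=0$ [4], and convergent expansions cover sufficiently small $t_B/t_A$ at large $U$ [5]. For $t_A=t_B$ and large $U$, Mishra and Senthilkumar [6] recently obtained ground-state order for $d\ge2$, using Ref. [7] for $d=2$, and order at positive temperature for $d\ge4$. Ueltschi conjectured order for all ratios [8]. For $d\ge3$ and strong coupling, the theorem covers the whole interval between the two ends.

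As in Ref. [6], we use spatial reflection positivity only for a finite reference spin system. The passage to infinite volume is different. Lemma 1 verifies (O). Lemmas 2–4 show that the cluster representation [9] of $H_{\rm eff}$ is robustly connected. They adapt coarse graining [10] and the technique of sprinkling extra bonds [11]. Lemmas 5 and 6 transfer the connectivity to (1) through Majorana positivity, which is known from sign-free Monte Carlo methods [3,12]. We use lengths $s\ll r\ll\ell\ll R\ll L$, each dividing the next and all fixed before $U$. Unless stated otherwise, $C$ and $c$ depend only on $d$ and $t_B/t_A$.

**Lemma 1.** *(O) holds for $d\ge3$, $\Delta>1$, and for $d=2$, $\Delta\ge5/3$, that is, $t_B/t_A\le1/3$.*

*Proof.* This is the argument of Refs. [13,14], arranged to cover all minimizing states. Let $\mathcal E_0$ be the lowest eigenvalue of $H_{\rm eff}$ on an even torus. Gaussian domination [13] states that for every real bond field $h$,

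$$H_{\rm eff}-\mathcal E_0\ge\sum h\,\nabla\sigma-\frac1{2\Delta}\sum h^2.\tag{5}$$

Take a minimizing state, averaged over lattice rotations. For a bond, put $z=\langle\sigma_x\sigma_y\rangle$ and $2w=\langle\sigma^1_x\sigma^1_y-\sigma^2_x\sigma^2_y\rangle$. Restrict the state to a large cube, regarded as a torus. Its energy is $\mathcal E_0+o({\rm volume})$.

Let $O=\sum\nabla\phi\,\nabla\sigma$ with $\phi$ real and finitely supported. Measure a fixed sparse lattice of translates of $O$ with Kraus operators $\sqrt{(1\pm\alpha O)/2}$. Given the outcomes, apply (5) with $h=\pm\alpha\lambda\nabla\phi$ at each translate. Average over the outcomes, let the volume grow, and then let $\alpha\to0$. This gives

$$\tfrac18\langle[O,[H_{\rm eff},O]]\rangle\ge\lambda\langle O^2\rangle-\lambda^2\|\nabla\phi\|^2/2\Delta .$$

The double commutator has Fourier symbol $16dw(1+\gamma_k)$, where $\gamma_k=d^{-1}\sum_i\cos k_i$. Since $\phi$ and $\lambda$ are arbitrary, the structure factor away from $k=0$ has density at most $[2w(1+\gamma_k)/(\Delta(1-\gamma_k))]^{1/2}$. Its integral against $\gamma_k$ is $z$. The atom is therefore at least

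$$z-\mathcal I_d\sqrt{2w/\Delta},\qquad \mathcal I_d=\int\frac{d^dk}{(2\pi)^d}\,(\gamma_k)_+\sqrt{\frac{1+\gamma_k}{1-\gamma_k}}.$$

One has $\mathcal I_2<0.65$ and $\mathcal I_3<0.36$ [13]. The integrand is convex in $\gamma_k$, so $\mathcal I_d\le\mathcal I_3$ for $d\ge3$ by Jensen's inequality. Exchanging spin axes cannot lower the energy, so $w\le z$. It thus suffices to show $\Delta z>2\mathcal I_d^2$ with a uniform margin.

Comparison with the Néel state gives $\Delta z+2w\ge\Delta$, hence $z\ge1/3$. This settles $d\ge3$.

For $d=2$, apply the commuting gates $e^{i\varphi\sigma^1_x\sigma^2_y}$, with $x$ even, to the Néel state on all bonds, as in Ref. [15]. This trial state gives

$$\Delta z+2w\ge\Delta\cos^62\varphi+2|\sin2\varphi|\cos^32\varphi .$$

At $|\sin2\varphi|=1/5$ the right side exceeds $0.8847\Delta+0.3762$. Anderson's bound [16] is $z+2w\le3/2$. For $\Delta\ge5/3$ the two imply $z>0.52$, so $\Delta z>0.86>2\mathcal I_2^2$. ∎

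We next describe the cluster representation. Put $D=d+1$ and expand ${\rm Tr}\,e^{-LH_{\rm eff}}$ on a torus of even side $L$ in the operators (2). A configuration $\omega$ consists of $E$-events and $I$-events on bonds, with rates $2$ and $\eta$ in imaginary time. An $I$-event joins the two world lines. An $E$-event cuts both lines, joins the two lower ends, and joins the two upper ends. Uncut pieces of world lines are *strands*.

The law $\mathbb P$ of $\omega$ has weight $2^{\#\rm clusters}$, and $\sigma(x,\tau)$ is obtained by giving the clusters independent signs. Adding an event changes the weight by at most a factor of two. Hence $\omega$ is dominated by a Poisson process with doubled rates. Its conditional density in any region, relative to that process, is at most $e^{C\,\rm volume}$.

Splitting $I=(1+\sigma_x\sigma_y)/2$ makes each $I$-event *even* or *odd*. The spin sum remains nonnegative and does not depend on the even events. These therefore form an independent Poisson process of rate $\eta/2$, as in Ref. [17]. A set of $I$-events *saturates* a box if it has an event on every bond of the box in each of the time intervals delimited by the $E$-events touching the box. A saturated box is connected.

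An $r$-block is a cell of the space-time grid of mesh $r$, and $3B$ is the concentric triple of a block $B$. A family of events indexed by blocks is *$\delta$-sparse* if, for every set $S$ of blocks and all large $L$,

$$\mathbb P(\text{the event occurs at every block of }S)\le2^{L^d}\delta^{|S|}.\tag{6}$$

A union of $k$ such families is $k\delta^{1/k}$-sparse. At the price of taking a root of $\delta$, it suffices to check (6) for blocks a fixed number of steps apart. By the density bound, local events of sufficiently small Poisson probability are $\delta$-sparse.

We also use standard facts about a cubic grid of side $n$ and dimension $D\ge2$ [10]. Here $*$-connectivity allows diagonal steps.

- (G1) If a set separates two sites, so does one of its $*$-components. At most $C^y$ $*$-connected sets of size $y$ contain a given site.
- (G2) A set of $v\le n^D/2$ sites has boundary at least $cv^{(D-1)/D}$. Thus removing $y\ll n^{D-1}$ sites leaves a component containing all but $Cy^{D/(D-1)}$ sites.
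- (G3) If all $*$-components of the removed set have diameter below $n/50$, one remaining component meets every connected set of diameter at least $n/10$.

Call an $r$-block $B$ *ordered* if the averages of $\sigma$ over the $r$-blocks of $3B$ are nonzero and have one sign.

**Lemma 2.** *Assume (O). For each $\delta>0$ there is $r$ such that failure to be ordered is $\delta$-sparse.*

*Proof.* For a real bond field $h$ and a continuous, piecewise linear site field with $|g|\le1$,

$$\mathbb E\exp\int\!d\tau\sum(h\nabla\sigma+\sigma\,\partial_\tau g)\le2^{L^d}\exp\Big(C\!\int\!d\tau\sum(h^2+g^2)\Big).\tag{7}$$

Indeed, after integration by parts, $g$ multiplies the off-diagonal elements of $H_{\rm eff}$ by $e^{\pm2(g_x+g_y)}$. This changes the Hermitian part by at most $C\sum g^2$. Bound the trace by $2^{L^d}$ times the norm of the evolution, and use (5) and ${\rm Tr}\,e^{-LH_{\rm eff}}\ge e^{-L\mathcal E_0}$.

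Let $\Pi$ and $\Pi'$ average over two partitions of $3B$ into boxes, with $\Pi'$ finer. Let $v$ be the cell volume of $\Pi'$, and let $u\ge1$ bound the sides of the $\Pi$-cells in the refined directions. Then

$$\|\Pi'\sigma-\Pi\sigma\|_1=\max_f\int(f-\Pi f)\,\sigma ,$$

where $f$ runs over the $2^{|3B|/v}$ sign patterns on the cells of $\Pi'$. Integrating one coordinate at a time writes $f-\Pi f$ as the divergence of a field supported in $3B$ and bounded by $Cu$. Insert $cu^{-17/8}$ times this field in (7). For disjoint boxes $3B$, the event $\|\Pi'\sigma-\Pi\sigma\|_1>u^{-1/8}|3B|$ then obeys (6) with

$$\delta=\exp\big[|3B|\,(v^{-1}-cu^{-9/4})\big].\tag{8}$$

Take $s$ and $r$ to be powers of four. Use successively cells of shape $s^d\times s^{-1/2}$, $s^d\times s^{1/2}$ and $s^d\times s$, then dyadic cubes up to side $r$, and finally $3B$. Since $d\ge2$, each step has $v\ge cu^{5/2}$. For large $s$, (8) is at most $e^{-cr^{3/4}}$ at each of the $O(\ln r)$ steps.

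Let $\Pi_0$ average over spatial $s$-cubes at fixed time. The $L^1$ distance from $\Pi_0\sigma$ to the first average above is at most $Cs^{-1/2}$ times the number of $E$-events. Thus, outside a sparse family,

$$\|\Pi_0\sigma-\bar\sigma_{3B}\|_1\le Cs^{-1/16}|3B|,\tag{9}$$

where $\bar\sigma_{3B}$ is the average over $3B$.

For fixed $s$ there is $\lambda>0$ such that, on all large spatial cubes $X$ tiled by $s$-cubes,

$$H_{{\rm eff},X}-\min{\rm spec}\,H_{{\rm eff},X}\ge\lambda\sum_{x\in X}\big[\tfrac34m^2-(\Pi_0\sigma)_x^2\big].$$

Otherwise take violating states with $\lambda\to0$ and $|X|\to\infty$, and average them over translations. A limit point minimizes the energy density and has an atom of at most $3m^2/4$, contrary to (O).

Use the right side as a potential in each $3B$ and bound the trace as for (7). Decoupling a box costs $e^{Cr^d}$. The event $\|\Pi_0\sigma\|_2^2<m^2|3B|/2$ therefore obeys (6) with $\delta=\exp(Cr^d-\lambda m^2|3B|/4)$. Off this event, $\|\Pi_0\sigma\|_1\ge m^2|3B|/2$. Together with (9), this makes $B$ ordered if $s$ is large. Finally take $r$ large. ∎

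Spin order produces large clusters, but we need them to connect locally and with some $I$-events held in reserve. Put

$$a=\frac1{10D},\quad J=20D,\quad q=R^{a-1},\quad \ell\simeq(\ln R)^2,\quad R'=(2J+5)R .$$

For a small $\rho$ with $3^DJ\rho\le1/2$, decorate $\omega$ by independent random choices.

- For each $r$-block $B$ and $1\le j\le J$, an $I$-event in $3B$ is *owned* by the pair $(B,j)$ with probability $\rho$. These possibilities are exclusive.
- Each unowned $I$-event is *starred* with probability $q$.
- Each pair $(B,j)$ is *delayed* with probability $q$.

Obtain $\omega_j$ by deleting the starred events and the events owned by delayed pairs $(B,i)$ with $i>j$. A point is *long* if its $\omega_0$-cluster has diameter at least $R'$ in the maximum norm.

For an $R$-block $\mathbf B$, let $V_j$ be the concentric cube of side $R'-2jR$, so that $V_{J+1}=3\mathbf B$. Call $\mathbf B$ *good* if some cluster of $\omega_J$ within $V_0$, its *core*, has the following property. In each $R$-block of $3\mathbf B$, more than half of the $\ell$-blocks contain long points and have all of them in the core. Goodness is determined within distance $3R'$, and the cores of adjacent good blocks intersect.

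**Lemma 3.** *Assume (O). For each $\delta>0$ there are $r,\rho,R$ such that failure to be good is $\delta$-sparse.*

*Proof.* We consider blocks $\mathbf B\in S$ more than $10R'$ apart. Probabilities are quoted per block, in the sense of (6).

Call an $r$-block $B$ *ready* if no pair $(B,j)$ owns an event and a Poisson process of rate $\rho\eta/2$ saturates $3B$ with probability at least $p$. Choose $r$ by Lemma 2, then $\rho$ and $p$ small. Unordered and unready blocks are then as sparse as we wish. These parameters stay fixed as $R\to\infty$.

Call an $\ell$-block $b$ *fine* if $5b$ contains a connected set $G_b$ of ready $r$-blocks, each containing a long point, which meets every connected set of $r$-blocks in $5b$ of diameter at least $\ell/2$. Put $X=\lfloor R^{d-a}\rfloor$ and $Y=R^{d-1+3a}$. We first show that $\omega_0$ is likely to have the following property.

(∗) At most $X$ of the $\ell$-blocks in $V_1$ are not fine. Any $X$ of the $\ell$-blocks in $V_0$ contain at most $\ell^{D+1}X$ strands, counted block by block.

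Begin with the undeleted configuration $\omega$, used in place of $\omega_0$ in all definitions. By Poisson domination, the strand bound fails with probability at most $e^{-X}$.

For the bound on fine blocks, obtain $\tilde\sigma$ from $\sigma$ by reversing every cluster of diameter below $R'$ that meets one of the cubes $V_0$. Then $\tilde\sigma$ has the law of $\sigma$. Call an $r$-block bad if it is unready, or unordered for $\sigma$ or $\tilde\sigma$. Call a bad $*$-component large if it has at least $\ell/10r$ blocks. Since $\ell\gg\ln R$, there are at most $C^y$ choices for a union of large components of size $y$ in $5V_0$. Their total size thus exceeds $Y$ with probability at most $e^{-Y}$.

Suppose it does not. If $5b$ meets no large component, (G3) provides a connected set $G_b$ of blocks that are not bad, and these sets intersect for adjacent $b$. By (G2), all but $R^{o(1)}Y^{D/d}\ll X$ of the $\ell$-blocks with $5b\subset5V_0$ belong to one connected family of such $b$. Along the union of their sets $G_b$, the block averages of $\sigma$ have constant sign, and so do those of $\tilde\sigma$. The two signs agree, because $\sigma=\tilde\sigma$ in the outer part of $5V_0$. A block in $V_0$ without long points would have opposite averages. This proves (∗) for $\omega$.

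Now condition on $\sigma$ and the $E$-events. The $I$-events are Poisson on bonds with equal spins. Passing to $\omega_0$ thins the unowned events by $1-q$ and erases each owned process with probability $q$. With stars forgotten, the likelihood ratio in the relevant regions has second moment $\exp[O(q^2R^D|S|)]$. The cost is quadratic in $q$, as in Ref. [18]. Since $q^2R^D\ll Y$, the Cauchy–Schwarz inequality shows that (∗) fails for $\omega_0$ with probability at most $e^{-Y/3}$.

It remains to restore the delayed events in $J$ rounds. Clusters are now taken within $V_0$. Call a fine block $b$ with $5b\subset V_{j+1}$ *mixed* at stage $j$ if $3b$ contains long points of two $\omega_j$-clusters. Let $\mathsf M_j$ count the mixed blocks, and let $\mathsf N_j$ count the $\omega_j$-clusters with a long point in $V_{j+2}$.

The long points of each such cluster meet at least $cR/\ell$ parallel layers of $\ell$-blocks in $V_{j+1}$. In a given layer they either meet every block, or they miss a block adjacent to one that they meet. That block is mixed or not fine. So the cluster meets either $c(R/\ell)^D$ blocks, or $cR/\ell$ blocks adjacent to mixed or nonfine ones. By (∗), any $y$ blocks contain at most $\ell^{D+1}(y+X)$ strands. Therefore

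$$\mathsf N_j\le R^{o(1)}\big[1+(\mathsf M_j+X)/R\big].\tag{10}$$

Fix a two-coloring of these $\mathsf N_j$ clusters. Call a fine $b$ with $5b\subset V_{j+2}$ bichromatic if $3b$ contains long points of both colors. Both colors then reach $G_b$, so some ready $B\subset5b$ has both colors in $3B$.

Condition on $\omega_0,\dots,\omega_j$ and on all odd events. The pair $(B,j+1)$ is either known to be delayed, or known only to be delayed or empty. In both cases it saturates $3B$ in round $j+1$ with probability at least $qp$, independently for different $B$. A coloring with $y$ bichromatic blocks thus stays constant on clusters with probability at most $(1-qp)^{y/5^D}$.

Sum over the $2^{\mathsf N_j}$ colorings. Except with probability $e^{-\sqrt R}$, every coloring of the $\omega_{j+1}$-clusters has at most $C(\mathsf N_j+\sqrt R)/qp$ bichromatic blocks. A uniformly random coloring has at least $\mathsf M_{j+1}/2$ on average. With (10) this gives

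$$\mathsf M_{j+1}\le R^{-a+o(1)}(\mathsf M_j+X)+R^{3/2}.$$

Starting from $\mathsf M_0\le CR^D$, we obtain $\mathsf M_J\le X\ll(R/\ell)^d$. By (G2), one connected set of fine, unmixed blocks fills all but a vanishing fraction of $3\mathbf B$. Its long points lie in one cluster, which is the core. ∎

Fix $r,\rho,R$ for a sufficiently small $\delta$ depending only on $d$. Regard the space-time torus as a box $Q$. Its $R$-blocks at distance at least $5R'$ from the boundary form a grid of side $n\sim L/R$, and we call them *inner*.

An $R$-block is *stiff* if a Poisson process of rate $q\eta/5$ saturates its triple with probability less than $p'$. Stiff blocks are $\delta'$-sparse, with $\delta'\to0$ as $p'\to0$. The next lemma holds with an error small enough to absorb an arbitrary boundary condition.

**Lemma 4.** *For each $A$ there are $A_1,A_2,p'$ such that, for every $k$ and all large $L$, the following holds with probability at least $1-e^{-AL^d}$.*

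*(i) At most $A_1$ components of good inner blocks, each of size at least $n^D/A_1$, together contain $9/10$ of the inner blocks.*

*(ii) Any two of them are joined by $k$ paths. Each path has at most $A_2$ blocks that are not good, and none of these is stiff. Such blocks on different paths have disjoint triples.*

*Proof.* For a $*$-component $\Gamma$ of blocks that are not good, put $f(\Gamma)=\min(|\Gamma|,\lambda|\Gamma|^{D/d}/n)$. Expanding the product over components and using (6) gives

$$\mathbb E\,e^{\sum f(\Gamma)}\le2^{L^d}\exp\sum_\Gamma\delta^{|\Gamma|}(e^{f(\Gamma)}-1)\le2^{L^d}e^{C\delta\lambda n^d}.$$

For large $\lambda$, it follows that $\sum f(\Gamma)\le2C\delta\lambda n^d$ with the required probability.

By (G2), the components with $|\Gamma|\le(n/\lambda)^d$ then cut off at most $C\delta n^D\le n^D/100$ blocks. The other components have total size at most $2C\delta\lambda n^d$. Among the regions into which they divide the grid, those smaller than $\zeta n^D$ have total size at most $C\lambda\zeta^{1/D}n^D$. By (G1), the blocks of one region that are not cut off lie in one good component. Take $\zeta$ small and discard good components smaller than $\zeta n^D/100$. This gives (i).

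For (ii), choose the paths one at a time. Forbid a block that is not good if it is stiff or too close to such a block on an earlier path. The second rule excludes at most $7^DkA_2$ blocks.

Suppose no further path exists. Give each block a distance from the first component, namely the least number of blocks that are not good on an allowed path to it. For each $i\le A_2$, the forbidden blocks together with the blocks at distance $i$ that are not good separate the two components. By (G1) and (G2), they contain a $*$-connected set $\Gamma_i$ of size at least $c(A_1)n^d$.

For large $n$, either one third of some $\Gamma_i$ is stiff, or every $\Gamma_i$ has at least half of its blocks allowed. The allowed parts are disjoint. The probability is therefore at most

$$2^{L^d}\Big[\sum_y n^DC^y\delta'^{\,y/3}+\Big(\sum_y n^DC^y\delta^{y/2}\Big)^{A_2}\Big],\qquad y\ge c(A_1)n^d .$$

Take $p'$ small and $A_2$ large. ∎

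We now return to the fermions. Introduce Majorana operators by $a_x=(\gamma_x+i\gamma_x')/2$ on even sites and $a_x=(\gamma_x'+i\gamma_x)/2$ on odd sites. Then, with $x$ the even end of the bond in the first formula,

$$k^A_{xy}=\tfrac i2(\gamma_x\gamma_y-\gamma'_x\gamma'_y),\qquad \sigma^A_x\equiv(-1)^x(2n_{xA}-1)=i\gamma_x\gamma_x'.$$

Do the same for $B$ with the sublattices exchanged.

Let $\mathcal K$ be the closed convex cone generated by products of the operators $\sigma_x^\alpha$ and $e^{uk^\alpha_{xy}}$, with $u$ real and $\alpha=A,B$. It contains $\sigma_x=(\sigma_x^A+\sigma_x^B)/2$, $P_x=(1+\sigma^A_x\sigma^B_x)/2$, and $I_{xy}$. It also contains

$$E_{xy}=4\lim_{u\to\infty}e^{-2u}P_xP_y\,e^{u(k^A_{xy}+k^B_{xy})}P_xP_y .$$

By the Trotter formula it contains $e^{-\tau H}$, also when any set of sites is removed from $H$.

**Lemma 5.** *Every element of $\mathcal K$ has nonnegative trace. For $W_i\in\mathcal K$ and Majorana monomials $Y_i$,*

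$$\Big|{\rm Tr}\prod_iW_iY_i\Big|\le\tfrac12{\rm Tr}\prod_iW_iY_i'+\tfrac12{\rm Tr}\prod_iW_iY_i''.\tag{11}$$

*Here $Y'$ is the product of the operators $\sigma^\alpha_x$ belonging to the unprimed factors of $Y$, and $Y''$ is that for the primed factors.*

*Proof.* By linearity it suffices to treat products of generators. For one species, a product with $2j$ factors $\sigma^\alpha$ equals $X\bar X$. Here $X$ contains only unprimed operators, and the bar means $\gamma\to\gamma'$, $i\to-i$. The factor $i^{2j}$ cancels the reordering sign. The normalized trace is thus $|{\rm tr}X|^2$, and it vanishes for an odd number of factors.

With the $Y_i$ inserted, the normalized trace is a phase times $z_A\bar z'_Az_B\bar z'_B$, with one factor for each Majorana flavor. Its modulus is at most $(|z_Az_B|^2+|z_A'z_B'|^2)/2$, which is (11). ∎

Expand $Z={\rm Tr}\,e^{-\beta H}$ in the hopping, for $\beta\ge2L$. A hop exchanges $P$ and $1-P$ at both of its sites. The hops and the time intervals on which a site is empty or doubly occupied therefore form disjoint closed *rings*. A collection of rings is a *history*. The weights of histories, divided by $Z$, form a signed measure.

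A ring is *simple* if it consists of two hops on one bond, joined by parallel intervals of length $u\le\varepsilon$. By (2), it acts as $2E_{xy}+\eta I_{xy}$ with weight $Ue^{-Uu}du\,d\tau$. We regard it as an $E$- or $I$-event at its initial time and decorate it as before. All other rings are *defects*.

For a ring $\mathfrak c$ with $k$ hops and total interval length $|\mathfrak c|$, put

$$\nu(d\mathfrak c)=(2t_A)^ke^{-U|\mathfrak c|/2}\,d\tau_1\cdots d\tau_k .$$

For each fixed $\lambda\ge1$ and small $\varepsilon$,

$$\int_{\text{defects meeting a unit space-time cell}}\lambda^{k+|\mathfrak c|}\,\nu(d\mathfrak c)\le C_\lambda\varepsilon^2.\tag{12}$$

To see this, follow the ring from one hop. Each further interval and hop contributes $O(t/U)$. Since $k$ is even, the rings with $k\ge4$ give $O(t^4/U^3)=O(\varepsilon^2)$. The remaining defects have length at least $\varepsilon$ and are exponentially small.

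Let $F$ be a finite union of world-line intervals and points. Insert operators $\sigma_x$, $\sigma_x^\alpha$, $E_{xy}$ or $I_{xy}$ at points of $F$, and sum over all histories avoiding $F$. This gives an evolution in which the sites in $F$ are *frozen*, meaning decoupled and projected by $P$. Its trace divided by $Z$, denoted $W(F)$, satisfies

$$0\le W(F)\le\prod\|\text{insertions}\|.\tag{13}$$

The lower bound is Lemma 5. For the upper bound, each frozen Hamiltonian is a compression of $H$. Its evolution over a time $\tau$ thus has Schatten $\beta/\tau$-norm at most $Z^{\tau/\beta}$, and Hölder's inequality applies. The bound on $|W|$ holds for arbitrary insertions. It also holds with $1-P$ in place of $P$ on decoupled sites, once their interaction energy is factored out.

Place boxes $Q_i$ of side $L$ in the time slab $[0,L]$, on a cubic $d$-dimensional grid of spacing $L/2$ that does not wrap around $\Lambda$. We take $L/2$ to be a multiple of $R$. Let $Q_i^\circ$ be $Q_i$ with a margin $R$ removed. Call $Q_i$ *open* if:

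- no defect meets it;
- it contains at most $2L^{D+1}$ rings;
- one cluster within $Q_i^\circ$, the *giant*, contains the cores of $9/10$ of its inner blocks.

Otherwise it is *closed*. Adjacent boxes share almost half of their inner blocks, so the giants of adjacent open boxes intersect.

Let $G_i$ be the giant with the ring intervals removed, and let $G_i$ be empty for a closed box. Each core has length at least $R$, and distant cores are disjoint. For small $\varepsilon$, an open box therefore has $|G_i|\ge\theta L^D$, with $\theta>0$ independent of $L$.

**Lemma 6.** *Given $\delta_1>0$, take $L$ large and then $\varepsilon$ small. Let $S\subset S'$ be sets of boxes. Consider the signed distribution of the rings meeting $S'$, with or without two inserted spins $\sigma$. Its total variation on the event that all boxes of $S$ are closed is at most $\delta_1^{|S|}2^{|S'|}$, uniformly in $\Lambda$ and $\beta\ge2L$.*

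*Proof.* Fix the family $\mathfrak d$ of defects meeting $S'$. Each hop in $\mathfrak d$ is a sum of four Majorana monomials with total coefficient at most $2t_A$. Each interval carries $(1-\sigma^A\sigma^B)/2$. Apply (11) term by term and resum. This replaces $\mathfrak d$ by frozen intervals with insertions $\sigma^\alpha$. The signed distribution is thus dominated in absolute value by

$$\int\nu^\otimes(d\mathfrak d)\,\mu_{\mathfrak d},\qquad \nu^\otimes=\sum_j\nu^{\otimes j}/j!.\tag{14}$$

Here $\mu_{\mathfrak d}$ is the distribution of the rings meeting $S'$, restricted to histories that avoid $\mathfrak d$ and have no defect meeting $S'$, and averaged over the insertions. It is positive by (13).

We can remove the restriction on defects by inclusion–exclusion and bound each resulting defect in the same way. By (12) and (13), the mass of $\mu_{\mathfrak d}$ is at most $e^{\xi|S'|}$. Here and below, $\xi$ denotes a quantity that tends to zero with $\varepsilon$ at fixed $L$.

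Next take boxes $Q_i$, $i\in S_1\subset S'$, that are at least $L/2$ apart and are not met by $\mathfrak d$. For conditions $\mathcal A_i$ on the decorated events inside them, we claim that

$$\mu_{\mathfrak d}\Big(\bigcap_{i\in S_1}\mathcal A_i\Big)\le e^{\xi|S'|}\prod_{i\in S_1}e^{CL^d}\,\mathbb P(\mathcal A_i).\tag{15}$$

Fix the rings meeting these boxes, so that the boxes are frozen, and apply inclusion–exclusion to the remaining defects. Expand the spins in each box in the $\sigma$ basis. If $j$ rings cross its boundary, there are at most $4^j2^{\#\rm clusters}$ spin trajectories, where clusters are counted in the isolated box. Each trajectory inserts matrix units of norm one.

Let $\mathcal E_Q$ be the lowest energy of (1) on the spatial cube of one box. By the Peierls–Bogoliubov inequality, the partition function of the remaining sites is at most $Ze^{\beta|S_1|\mathcal E_Q}$. Hölder's inequality therefore gives a factor $e^{L\mathcal E_Q}$ per box. At fixed $L$, second-order perturbation theory gives $\mathcal E_Q\le\mathcal E_0+CL^{d-1}$ for small $\varepsilon$.

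The boundary rings have total intensity $O(L^d)$, so they sum to $e^{CL^d}$. Finally, ${\rm Tr}\,e^{-LH_{\rm eff}}\le2^{L^d}e^{-L\mathcal E_0}$, and closing the box periodically in time removes at most $L^d$ clusters. This proves (15).

Split the starred rings in these $Q_i^\circ$ into even and odd ones. The weights stay nonnegative by (13). Condition on everything except the even starred rings. Call $Q_i$ *unsound* if the conditioned data violate Lemma 4 or contain more than $L^{D+1}$ rings inside it. Take $A$ larger than the constant in (15) by two. Any $j$ prescribed boxes are then all unsound with mass at most $e^{\xi|S'|}e^{-jL^d}$.

An even starred ring inserts only $P_xP_y$ in a region that is already frozen. These rings therefore form independent Poisson processes in the different boxes, of rate at least $q\eta/5$, conditioned on having no overlaps. In a sound box the conditioning event has probability $1-\xi$.

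By the Harris inequality, the Poisson process saturates the triples of all blocks that are not good on a given path of Lemma 4 with probability at least $p'^{A_2}$. This joins the cores at the two ends, and the $k$ paths are independent. Given all other boxes, a sound box is thus closed with probability at most

$$2A_1^2(1-p'^{A_2})^k+e^{-L},$$

where the last term covers an excess of starred rings.

For any $\delta_2>0$, taking $k$ and then $L$ large gives $\mu_{\mathfrak d}(S_1\text{ closed})\le e^{\xi|S'|}\delta_2^{3^d|S_1|}$. Let $j(\mathfrak d)$ be the number of boxes met by $\mathfrak d$. We can choose $S_1\subset S$ with $3^d|S_1|\ge|S|-j(\mathfrak d)$. A defect with $k$ hops meets at most $C(k+1)$ boxes. By (12), the measure (14) of the event is then at most

$$e^{\xi|S'|}\delta_2^{|S|}\int\nu^\otimes(d\mathfrak d)\,\delta_2^{-j(\mathfrak d)}\le e^{2\xi|S'|}\delta_2^{|S|}.$$

Take $\delta_2=\delta_1$. ∎

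We can now prove (3). Write $\mathbf E$ for the signed sum over histories, and $\mathbf E_{zz'}$ for the sum with spins inserted at space-time points $z\in Q_i$ and $z'\in Q_j$. Let $\Phi$ be the indicator that $z\in G_i$ and $z'\in G_j$. When no defect meets these two boxes, the distribution of the rings meeting them is positive. By (14), the remainder has total variation $\xi$. Hence

$$\langle\sigma(z)\sigma(z')\rangle=\mathbf E_{zz'}[1]\ge\mathbf E_{zz'}[\Phi]-\xi.\tag{16}$$

Suppose that $\Phi=1$ and that a path of open boxes joins $i$ to $j$. Then $z$ and $z'$ lie in one cluster. We have $\sigma_xE_{xy}=\sigma_yE_{xy}$ and $\sigma_xI_{xy}=\sigma_yI_{xy}=I_{xy}\sigma_x$. These relations and their adjoints move one inserted spin along the cluster until it cancels the other. So $\mathbf E_{zz'}$ and $\mathbf E$ agree on such histories.

If $\Phi=1$ and there is no open path, some closed $*$-component $\Gamma$ separates $i$ from $j$. Since $d\ge2$, it lies within distance $|\Gamma|+1$ of one of them. Expand the indicator that such a component exists by inclusion–exclusion. A term with total component size $y$ depends on at most $3^dy+2$ boxes. For either signed measure, Lemma 6 and (G1) bound the sum by

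$$4\Big[\exp\sum_{y\ge1}(C\delta_1)^y-1\Big]=O(\delta_1).$$

Thus $\mathbf E_{zz'}[\Phi]=\mathbf E[\Phi]+O(\delta_1)$.

The average of $\Phi$ over $z$ and $z'$ is at least $\theta^2$ when both boxes are open, and this event has weight $1-O(\delta_1)$. By (16), the average of $\langle\sigma(z)\sigma(z')\rangle$ over $Q_i\times Q_j$ is at least $\theta^2-O(\delta_1)-\xi$. Since $\theta$ does not depend on $L$, we can make this at least $\theta^2/2$ for all $i$ and $j$.

For large $\Lambda$, a disjoint family of the boxes covers at least half of the sites. All other two-point functions are nonnegative by Lemma 5, and $\langle M_s^2\rangle\ge\langle M_s(\tau)M_s(\tau')\rangle$ by the spectral representation. Therefore $\langle M_s^2\rangle\ge\theta^2|\Lambda|^2/8$ for all $\beta\ge2L$. In the original units this range is $T\le t_At_B/(2LU)$, which proves (3).

The charge-density wave follows from the same expansion. Insert $(n_{xA}+n_{xB}-1)\Psi$ at time zero, where

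$$\Psi=\tanh\big[\lambda(M_c+\kappa M_s)/|\Lambda|\big].$$

Only histories with a ring through $(x,0)$ contribute. Defects through a given point have $\nu$-mass $O(t^4/U^4)$, and by Hölder's inequality they contribute no more than this.

For a simple ring on $\langle xy\rangle$, omit the two sites from $\Psi$. This changes $\Psi$ by $O(\lambda/|\Lambda|)$ in norm. The two time integrals give $U^{-2}$, up to an exponentially small error. On singly occupied sites,

$$(-1)^xK_{xy}(n_{xA}+n_{xB}-1)K_{xy}=-\tfrac12(t_A^2-t_B^2)(\sigma_x+\sigma_y).$$

The other rings must avoid two intervals of length at most $\varepsilon$. The rings meeting these intervals have $\nu$-mass $O(\varepsilon)$. By inclusion–exclusion and Hölder's inequality, dropping the restriction changes the normalized trace by $O(\varepsilon)$.

Summing over $x$ and $y$ gives

$$\big|\langle\Psi\,(M_c+\kappa M_s)\rangle\big|/|\Lambda|\le C\varepsilon^2(\varepsilon+\lambda/|\Lambda|).$$

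Let $|\Lambda|\to\infty$ and then $\lambda\to\infty$. This is (4), and the theorem is proved. ∎

In summary, the magnetic and charge order predicted in Ref. [1] are exact properties of the strongly coupled mixture. On the cubic lattice any nonzero imbalance suffices. On the square lattice the proof covers $t_B/t_A\le1/3$, which includes the value $0.15$ used to model $^6$Li–$^{40}$K mixtures [3]. For larger ratios in two dimensions the result remains conditional on (O). The constants $U_0$ and $c_0$ are not explicit. We therefore make no claim about intermediate coupling, or about the gains in critical temperature and entropy reported in Ref. [1].

---

[1] A. Sotnikov, D. Cocks, and W. Hofstetter, Phys. Rev. Lett. **109**, 065301 (2012); arXiv:1203.4658.

[2] A. Sotnikov, M. Snoek, and W. Hofstetter, Phys. Rev. A **87**, 053602 (2013).

[3] Y.-H. Liu and L. Wang, Phys. Rev. B **92**, 235129 (2015).

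[4] T. Kennedy and E. H. Lieb, Physica A **138**, 320 (1986).

[5] N. Datta, R. Fernández, J. Fröhlich, and L. Rey-Bellet, Helv. Phys. Acta **69**, 752 (1996); N. Datta, R. Fernández, and J. Fröhlich, J. Stat. Phys. **96**, 545 (1999); R. Kotecký and D. Ueltschi, Commun. Math. Phys. **206**, 289 (1999).

[6] A. Mishra and A. Senthilkumar, arXiv:2612.23527.

[7] N. Chadha, T. Wang, P. A. Nosov, M. G. Scheer, and E. Khalaf, arXiv:2611.03241.

[8] D. Ueltschi, J. Stat. Phys. **116**, 681 (2004).

[9] M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994); H. G. Evertz, G. Lana, and M. Marcu, Phys. Rev. Lett. **70**, 875 (1993).

[10] A. Pisztora, Probab. Theory Relat. Fields **104**, 427 (1996); J.-D. Deuschel and A. Pisztora, *ibid.* **104**, 467 (1996); Á. Timár, Proc. Am. Math. Soc. **141**, 475 (2013).

[11] I. Benjamini and V. Tassion, Ann. Inst. H. Poincaré Probab. Stat. **53**, 997 (2017); F. Severo, *Slab percolation for the Ising model revisited*, Electron. Commun. Probab. **29** (2024).

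[12] E. F. Huffman and S. Chandrasekharan, Phys. Rev. B **89**, 111101 (2014); Z.-X. Li, Y.-F. Jiang, and H. Yao, *ibid.* **91**, 241117 (2015); Z. C. Wei, C. Wu, Y. Li, S. Zhang, and T. Xiang, Phys. Rev. Lett. **116**, 250601 (2016).

[13] F. J. Dyson, E. H. Lieb, and B. Simon, J. Stat. Phys. **18**, 335 (1978); T. Kennedy, E. H. Lieb, and B. S. Shastry, *ibid.* **53**, 1019 (1988).

[14] K. Kubo and T. Kishi, Phys. Rev. Lett. **61**, 2585 (1988); H. Nishimori and Y. Ozeki, J. Phys. Soc. Jpn. **58**, 1027 (1989); H.-A. Wischmann and E. Müller-Hartmann, J. Phys. I France **1**, 647 (1991).

[15] R. King, Quantum **7**, 1180 (2023).

[16] P. W. Anderson, Phys. Rev. **83**, 1260 (1951).

[17] T. Lupu and W. Werner, *A note on Ising random currents, Ising-FK, loop-soups and the Gaussian free field*, Electron. Commun. Probab. **21** (2016).

[18] J. T. Chayes, L. Chayes, D. S. Fisher, and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).
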